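\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,mathtools,enumitem,booktabs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\B}{\mathcal{B}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\M}{\mathsf{M}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ep}{\varepsilon}
\newcommand{\HS}{\mathrm{HS}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Str}{Str}
\DeclareMathOperator{\Sdet}{Sdet}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\title[The law of the Bessel field]{The law of the Bessel field and the range of its determinantal structure}
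\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Benigni, Hung and Wu defined a Bessel field as a subsequential hard edge limit of a complex Wishart spectrum that evolves in time and in the number of rows. They proved that it is determinantal along time-like and space-like paths, and conjectured that it is unique. We prove uniqueness, and we determine all finite-dimensional distributions through an explicit integral for joint moments of ratios of characteristic polynomials. We also show that three properties of a finite set of parameters are equivalent: the set is a time-like or space-like path; the field on it is determinantal; the field on it is a Markov chain in some order.
\end{abstract}
\maketitle

\section{Introduction and main results}

After rescaling, the smallest eigenvalues of the Laguerre unitary ensemble (LUE) converge to the Bessel point process \cite{For}. The ensemble has two classical evolutions. Letting the entries of the underlying Gaussian matrix diffuse produces non-colliding squared Bessel processes \cite{KO}, and appending rows produces an interlacing array.

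Benigni, Hung and Wu \cite{BHW} combined these evolutions into one field. They computed the law of every subsequential hard edge limit along two families of paths. This leaves open the joint law at three points in general position, and with it the uniqueness of the limit. In this paper we compute the joint law at arbitrary points, and we find exactly where the field is determinantal and where it is Markov.

\subsection{The Laguerre field}
Take independent complex Brownian motions $B_{ij}$, $i,j\in\N$, with $\E|B_{ij}(t)|^2=t$. For $\alpha\in\N_0$ put
\[
A^N(\alpha,t)=\{B_{ij}(t)\}_{1\le i\le N+\alpha,\ 1\le j\le N}.
\]
The \emph{Laguerre field} consists of the eigenvalues $X^N_1(\alpha,t)\le\dots\le X^N_N(\alpha,t)$ of $A^N(\alpha,t)^*A^N(\alpha,t)$.

\subsection{The hard edge scaling}
We call $p=(\alpha,t)\in\N_0\times\R$ a \emph{site}. For $4N+t>0$ set
\[
\B^N_i(p)=4N\,X^N_i\Big(\alpha,1+\frac{t}{4N}\Big),\qquad \B^N(p)=(\B^N_i(p))_{i\in\N},
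\]
with $\B^N_i=\infty$ for $i>N$. Convergence of fields refers to locally uniform convergence in $t$ for each $(i,\alpha)$. Wu \cite[Theorem 1.1]{Wu} proved that $\B^N(\alpha,\cdot)$ is tight as $N\to\infty$ for each fixed $\alpha$. The whole field is therefore tight. In \cite{BHW} any subsequential limit $\B$ is called a \emph{Bessel field}, and the limit is conjectured to be unique \cite[Section 1.3]{BHW}.

\subsection{Main results}
We need two definitions. The first concerns the paths of \cite{BHW}.

\begin{definition}[Monotone paths]
A sequence of distinct sites $p_k=(\alpha_k,t_k)$, $1\le k\le m$, with $t_1\le\dots\le t_m$ is time-like if $\alpha_1\le\dots\le\alpha_m$ and space-like if $\alpha_1\ge\dots\ge\alpha_m$. A sequence is monotone if it or its reversal is time-like or space-like.
\end{definition}

Introduce the distance
\[
d\big((\alpha,t),(\beta,s)\big)=|\alpha-\beta|+\tfrac12|t-s|.
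\]
Considering each coordinate separately, one sees that a sequence of distinct sites is monotone if and only if
\begin{equation}\label{eq:additive}
d(p_i,p_j)+d(p_j,p_k)=d(p_i,p_k)\qquad\text{for all } i<j<k.
\end{equation}

The second definition concerns a finite-dimensional integral. A \emph{supermatrix} is a matrix $W=\left(\begin{smallmatrix}W_{11}&W_{12}\\W_{21}&W_{22}\end{smallmatrix}\right)$ over a Grassmann algebra, with $m\times m$ blocks, whose diagonal blocks are even and whose other blocks are odd. We write
\[
\Str W=\Tr W_{11}-\Tr W_{22},\qquad
\Sdet(W)^{-1}=\frac{\det(W_{22}-W_{21}W_{11}^{-1}W_{12})}{\det W_{11}}.
\]
For an $m\times m$ matrix $T$, the product $T\circ W$ multiplies each block entrywise by $T$. For $\Sigma\subset\{1,\dots,m\}$, the supermatrix $W_\Sigma$ keeps the rows and columns indexed by $\Sigma$ in each block. We set $\Sdet(W_\emptyset)=1$.

\begin{definition}\label{def:DQ}
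Let $\chi,\bar\chi$ be $m\times m$ matrices whose $2m^2$ entries are anticommuting generators. Let $\int d\chi$ extract the top-degree coefficient, normalized by $\int d\chi\,e^{\Tr\bar\chi\chi}=1$. For a positive definite Hermitian $P$ and a unitary $U$, both $m\times m$, put
\[
Q=\begin{pmatrix}P&P^{1/2}\chi\\ \bar\chi P^{1/2}&U+\bar\chi\chi\end{pmatrix},
\qquad\text{so that}\quad \Sdet Q=\frac{\det P}{\det U}.
\]
With $dP=\prod_j dP_{jj}\prod_{j<k}d\Re P_{jk}\,d\Im P_{jk}$ and $dU$ the Haar probability measure, define
\[
\int DQ\,F(Q)=\frac{\pi^{-m(m-1)/2}}{\prod_{j=0}^{m-1}j!}\int_{P>0}dP\int dU\int d\chi\ \Sdet(Q)^{-m}F(Q).
\]
\end{definition}

\begin{theorem}\label{thm:main}
The following statements hold.
\begin{enumerate}[label=(\roman*)]
\item The Bessel field is unique in law, so $\B^N$ converges in distribution to $\B$ along the full sequence. The law of $\B$ is invariant under $(\alpha,t)\mapsto(\alpha,c\pm t)$ for every $c\in\R$.
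\item Let $p_k=(\alpha_k,t_k)$, $1\le k\le m$, be arbitrary sites, with repetitions allowed. Let $\Re x_k>0$ and $\Re y_k>0$. Put
\[
\M=\diag(y_1,\dots,y_m,x_1,\dots,x_m),\qquad \Theta_{kl}=|t_k-t_l|,\qquad \Sigma_j=\{k:\alpha_k\ge j\}.
\]
Then
\begin{multline}\label{eq:formula}
\E\prod_{k=1}^m\prod_{i\ge1}\frac{x_k^2+\B_i(p_k)}{y_k^2+\B_i(p_k)}
=\prod_{k=1}^m\Big(\frac{y_k}{x_k}\Big)^{\alpha_k}\int DQ\ \prod_{j\ge1}\Sdet(Q_{\Sigma_j})^{-1}\\
\times\exp\Big(-\frac12\Str\big[\M(Q+Q^{-1})\big]+\frac18\Str\big[Q^{-1}(\Theta\circ Q)\big]\Big).
\end{multline}
Both sides converge absolutely, and these expectations determine the law of $\B$.
\item Let $S$ be a finite set of sites. The point process $\{\B(p)\}_{p\in S}$ on $S\times(0,\infty)$ is determinantal if and only if $S$ can be ordered as a time-like or a space-like path. Here arbitrary complex-valued correlation kernels are allowed.
\item Let $p_1,\dots,p_m$ be distinct sites. Then $\B(p_1),\dots,\B(p_m)$ is a Markov chain if and only if $p_1,\dots,p_m$ is monotone.
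\end{enumerate}
\end{theorem}

\begin{remark}
The ``if'' part of (iii) is \cite[Theorem 1.3 (i), (ii)]{BHW}, and we use it as an input. The ``if'' part of (iv) is due to Katori and Tanemura \cite{KT} when $\alpha$ is constant. Its analogue for finite $N$ is in \cite{BHW}. We use these two results as well.
\end{remark}

\begin{remark}
For $m=1$ the right side of \eqref{eq:formula} is $(y/x)^\alpha[xI_{\alpha+1}(x)K_\alpha(y)+yI_\alpha(x)K_{\alpha+1}(y)]$, in terms of modified Bessel functions. To illustrate (iii), take the corners of a rectangle $\{\alpha,\beta\}\times\{t,s\}$. The field is determinantal on any three of them, but not on all four.
\end{remark}

\subsection{The proof strategies}
For (i) and (ii) we average over one row of the matrix at a time and then apply the superbosonization formula \cite{LSZ,Som,BA}. We follow Basile and Akemann \cite{BA}, who derived an analogue of \eqref{eq:formula} for Gaussian matrices $A+\mu_kB$ of one common shape. Here the Brownian covariance produces the entrywise product, and the varying number of rows produces the minors $Q_{\Sigma_j}$. We also prove the uniform bounds needed to identify the limiting field.

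For (iii), a theorem of Loewy \cite{Loe} on principal minors shows that any correlation kernel must be assembled from the two-site kernels of \cite{BHW}. (See \cite{Ste} for the related uniqueness question for symmetric kernels.) We then take linear statistics that vary on a long scale $1/\ep$. H\"older's inequality bounds a certain fourth cumulant by $O(\ep^{3/2})$, while the determinantal formula makes it at least of order $\ep$ unless \eqref{eq:additive} holds. The Fourier expansion of cumulants is in the spirit of Soshnikov \cite{Sos}. The same statistics give the ``only if'' part of (iv).

For minors of Hermitian Brownian motion, the determinantal structure on space-like paths was found in \cite{FF,ANvMa}. It was shown in \cite{ANvMb} that the spectra of three consecutive minors are not jointly Markov in time. At the soft edge, a two-parameter limit was constructed by Sodin \cite{Sod} with the moment method.

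\subsection*{Outline}
Section~\ref{sec:prelim} collects the tools. Parts (i) and (ii) are proved in Section~\ref{sec:fdd}, part (iii) in Section~\ref{sec:det} and part (iv) in Section~\ref{sec:markov}. Appendix~\ref{sec:app} treats Bessel kernels far from the origin.

\subsection*{Notation}
We write $\N=\{1,2,\dots\}$ and $\N_0=\N\cup\{0\}$. A function is identified with the operator of multiplication by it, and an integral operator with its kernel. The Hilbert--Schmidt norm is $\|\cdot\|_{\HS}$, and $\kappa$ denotes a joint cumulant. Constants $C,c>0$ may change from line to line.

\section{Preliminaries}\label{sec:prelim}
In Section~\ref{sec:dpp} we rewrite the known kernels and recall the formula for cumulants. In Section~\ref{sec:sb} we prove the version of superbosonization that we need.

\subsection{Determinantal Point Processes}\label{sec:dpp}
A point process is determinantal if there is a function $K$ such that, for each $n$, its $n$-point correlation function equals $\det[K(z_i,z_j)]_{i,j\le n}$ almost everywhere. This property is preserved by taking square roots of the points. \emph{All kernels below refer to the points $r=\sqrt{\B_i(p)}$.}

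Let $j_\alpha(z)=\sqrt z\,J_\alpha(z)$, which is bounded on $(0,\infty)$. For $p=(\alpha,t)$, let $H_p$ be the Hankel transform, with kernel $j_\alpha(kr)$. It is a self-adjoint unitary operator on $L^2(0,\infty)$. Hence, for $\ell\in L^2(0,\infty)$,
\begin{equation}\label{eq:HS}
\sup_{r}\int_0^\infty|(H_p\ell H_q)(r,r')|^2\,dr'\le C\|\ell\|_2^2 .
\end{equation}
For $p=(\alpha,t)$ and $q=(\beta,s)$ set
\begin{equation}\label{eq:w}
w_{pq}(k)=k^{|\alpha-\beta|}e^{|t-s|(k^2-1)/4},\qquad\text{so that}\quad w_{pq}(1)=1,\quad w_{pq}'(1)=d(p,q),
\end{equation}
and
\[
\Pi_{pq}=H_p\,w_{pq}\one_{k<1}\,H_q,\qquad \Lambda_{pq}=-H_p\,w_{pq}^{-1}\one_{k>1}\,H_q .
\]
For $p\ne q$ we have $w_{pq}^{-1}=O(1/k)$ at infinity, so \eqref{eq:HS} applies to both operators.

Any two distinct sites form a monotone path. Substitute $x=r^2$ and $u=k^2/4$ in \cite[Theorem 1.3]{BHW} and conjugate by a constant at each site. This shows that $(\B(p),\B(q))$ is determinantal with kernel
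\begin{equation}\label{eq:pair}
K^{pq}=\begin{pmatrix}\Pi_{pp}&\Lambda_{pq}\\ \Pi_{qp}&\Pi_{qq}\end{pmatrix}.
\end{equation}
The order of $p$ and $q$ does not matter, since $K^{qp}$ is the transpose of $K^{pq}$.

\begin{definition}
Let $S$ be a finite set of sites. For each pair of distinct sites choose an arrow, $p\to q$ or $q\to p$, and constants $c_{pq}=1/c_{qp}\in\C\setminus\{0\}$. Put $c_{pp}=1$. The associated model kernel has blocks $L_{pq}=c_{pq}\Lambda_{pq}$ if $p\to q$, and $L_{pq}=c_{pq}\Pi_{pq}$ otherwise.
\end{definition}

Suppose that $\{\B(p)\}_{p\in S}$ has a model kernel. Let $n\ge2$ and $p_1,\dots,p_n\in S$, with repetitions allowed. For labels $a\ne b$, write $a\to b$ if $p_a\to p_b$, or if $p_a=p_b$ and $a<b$. Define $L^{ab}=H_{p_a}\ell^{ab}H_{p_b}$, where
\[
\ell^{ab}=\begin{cases}-c_{p_ap_b}\,w_{p_ap_b}^{-1}\one_{k>1},&a\to b,\\ c_{p_ap_b}\,w_{p_ap_b}\one_{k<1},&b\to a.\end{cases}
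\]
For Schwartz functions $f_1,\dots,f_n$, the joint cumulant of the sums $\sum_if_a(\sqrt{\B_i(p_a)})$ is
\begin{equation}\label{eq:cum}
(-1)^{n-1}\sum_{\sigma}\Tr\Big[f_1L^{1\,\sigma(1)}f_{\sigma(1)}L^{\sigma(1)\,\sigma^2(1)}\cdots f_{\sigma^{-1}(1)}L^{\sigma^{-1}(1)\,1}\Big],
\end{equation}
where $\sigma$ runs over the $n$-cycles.

To see this, note that $L^{ab}=L_{p_ap_b}-\one(p_a=p_b,\,a<b)\,\mathrm{Id}$, and expand. The identity factors merge increasing runs of labels at a common site into blocks. Every cyclically ordered partition into $l$ single-site blocks occurs once, with sign $(-1)^{l-1}$. This is the usual cumulant formula for determinantal processes; see \cite{Sos}. Terms with $l\ge2$ converge absolutely by \eqref{eq:HS}. A term with $l=1$ is read as $\int\Pi_{pp}(r,r)\prod_af_a(r)\,dr$.

\subsection{Superbosonization}\label{sec:sb}
Let $\phi\in\C^{N\times m}$. Let $\psi$ and $\bar\psi$ be $N\times m$ and $m\times N$ matrices of anticommuting generators, with $\int d\psi\,e^{\Tr\bar\psi\psi}=1$. Write
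\[
\int D\Psi=\pi^{-Nm}\int d\phi\int d\psi,\qquad
\bar\Psi\Psi=\begin{pmatrix}\phi^*\phi&\phi^*\psi\\ \bar\psi\phi&\bar\psi\psi\end{pmatrix}.
\]
The next lemma is the formula of \cite{LSZ,Som,BA}. We include a proof to fix the hypotheses and the constant.

\begin{lemma}\label{lem:sb}
Let $N\ge m$. Let $F(W)$ be polynomial in $W_{12},W_{21}$, entire in $W_{22}$ and continuous in $W_{11}>0$. Then
\[
\int D\Psi\,F(\bar\Psi\Psi)=\int DQ\,\Sdet(Q)^NF(Q),
\]
provided the $\phi$-integral converges absolutely.
\end{lemma}

\begin{proof}
Put $n=N-m$. The $\psi$-integral is invariant under $(\psi,\bar\psi)\mapsto(V\psi,\bar\psi V^*)$ for unitary $V$. It therefore depends on $\phi$ only through $P=\phi^*\phi$, and we may evaluate it at $\phi=\binom{P^{1/2}}{0}$. By the formula for the complex Wishart density, the image of $\pi^{-Nm}d\phi$ is
\[
\pi^{-m(m-1)/2}\prod_{j=0}^{m-1}\frac1{(n+j)!}\ \det(P)^{n}\,dP.
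\]
Write $\psi=\binom{\chi}{\eta}$ and $\bar\psi=(\bar\chi,\bar\eta)$. Then $\bar\Psi\Psi$ is the matrix $Q$ of Definition~\ref{def:DQ} with $\bar\eta\eta$ in place of $U$. It remains to show that, for entire $G$,
\[
\int d\eta\,G(\bar\eta\eta)=\prod_{j=0}^{m-1}\frac{(n+j)!}{j!}\int dU\,\det(U)^{-n}G(U).
\]
By comparing Taylor coefficients in $A$, it suffices to take $G(U)=e^{\Tr AU}$. The left side is then $\det(A)^n$. On the right, expand $e^{\Tr AU}=\sum_\lambda s_\lambda(AU)/h_\lambda$, where $s_\lambda$ is the Schur function and $h_\lambda$ is the product of hook lengths. By Schur orthogonality only $\lambda=(n^m)$ contributes. For this partition $s_\lambda=\det^n$ and $h_\lambda=\prod_{j=0}^{m-1}(n+j)!/j!$.
\end{proof}

\section{Finite-Dimensional Distributions}\label{sec:fdd}
We derive an exact formula in Section~\ref{sec:finite} and take its limit in Section~\ref{sec:limit}. Fix sites as in Theorem~\ref{thm:main} (ii), take $N$ large, and set
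\[
t_*=\min_kt_k,\qquad h=(4N+t_*)^{-1},\qquad T_{kl}=\min(t_k,t_l)-t_*.
\]
The matrix $T$ is a Brownian covariance, hence positive semidefinite. For a supermatrix $W$, let
\[
W^h=W+h(2\M+T\circ W).
\]

\subsection{The Formula for Finite $N$}\label{sec:finite}
\begin{lemma}\label{lem:finite}
For $x_k,y_k>0$,
\begin{multline}\label{eq:finite}
\E\prod_{k=1}^m\prod_{i=1}^N\frac{x_k^2+\B^N_i(p_k)}{y_k^2+\B^N_i(p_k)}\\
=\prod_k\Big(\frac{y_k}{x_k}\Big)^{\alpha_k}\int DQ\ e^{-\frac12\Str\M Q}\Big(\frac{\Sdet Q}{\Sdet Q^h}\Big)^N\prod_{j\ge1}\Sdet(Q^h_{\Sigma_j})^{-1}.
\end{multline}
\end{lemma}

\begin{proof}
Let $A_k=\sqrt{4N}A^N(\alpha_k,1+t_k/4N)$. Denote by $\phi_k,\psi_k$ the columns of $\phi,\psi$, and by $\bar\psi_k$ the rows of $\bar\psi$. The product under the expectation equals
\[
\prod_k\Big(\frac{x_k}{y_k}\Big)^N\int D\Psi\,\exp\Big(-\sum_k\frac{\phi_k^*(y_k^2+A_k^*A_k)\phi_k}{2y_k}+\sum_k\frac{\bar\psi_k(x_k^2+A_k^*A_k)\psi_k}{2x_k}\Big).
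\]
With $W=\bar\Psi\Psi$, the terms free of $A_k$ give $e^{-\frac12\Str\M W}$. This Gaussian factor allows us to take the expectation inside the integral.

The rows of the array $(B_{ij})$ are independent. A given row occurs in $A_k$ exactly when $k\in\Sigma$, where $\Sigma=\{1,\dots,m\}$ for the first $N$ rows and $\Sigma=\Sigma_j$ for row $N+j$. Its value in $A_k$ can be written as $gL_k$, with $g$ a standard complex Gaussian row vector and $L_k$ deterministic matrices satisfying
\[
L_k^*L_l=(h^{-1}+T_{kl})\,\mathrm{Id}_N.
\]
Let $V$ have columns $L_k\phi_k$ and $L_k\psi_k$, and let $\bar V$ have rows $\phi_k^*L_k^*$ and $\bar\psi_kL_k^*$, for $k\in\Sigma$. Then $\bar VV=(h^{-1}W+T\circ W)_\Sigma$, and the row contributes
\begin{align*}
\E\,e^{-gV(2\M_\Sigma)^{-1}\bar Vg^*}&=\det\big(1+V(2\M_\Sigma)^{-1}\bar V\big)^{-1}
=\Sdet\big(1+(2\M_\Sigma)^{-1}\bar VV\big)^{-1}\\
&=\Sdet(W^h_\Sigma)^{-1}\prod_{k\in\Sigma}\frac{y_k}{x_k}.
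\end{align*}
In the last step we used that $\Sdet$ is homogeneous of degree zero. The result is polynomial in $W_{12},W_{21},W_{22}$. Multiply over the rows and apply Lemma~\ref{lem:sb}.
\end{proof}

\subsection{Scaling Limit}\label{sec:limit}
The two sides of \eqref{eq:finite} are controlled by the following lemmas.

\begin{lemma}\label{lem:right}
For $x_k,y_k>0$, the right side of \eqref{eq:finite} converges to the right side of \eqref{eq:formula}. The latter converges absolutely and is holomorphic for $\Re x_k,\Re y_k>0$.
\end{lemma}

\begin{lemma}\label{lem:left}
Fix a site $p$ and let $u^N_i=(1+\B^N_i(p))^{-1}$. For large $N$, the sequences $u^N$ are tight in $\ell^1$, and $\sup_N\E e^{\lambda\|u^N\|_1}<\infty$ for every $\lambda>0$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main} (i) and (ii)]
Let $\B$ be any subsequential limit. By Lemma~\ref{lem:left}, along the subsequence the sequences $u^N$ at $p_1,\dots,p_m$ converge jointly in distribution in $\ell^1$. We have
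\[
\prod_i\frac{x^2+\B_i}{y^2+\B_i}=\prod_i\frac{1+(x^2-1)u_i}{1+(y^2-1)u_i}.
\]
For $\Re y>0$ this is continuous on $\ell^1\cap[0,1]^\N$. It is bounded by $e^{C\|u\|_1}$, locally uniformly in $(x,y)$. Hence the left side of \eqref{eq:finite} converges to that of \eqref{eq:formula}, which is holomorphic. Lemma~\ref{lem:right} and analytic continuation give \eqref{eq:formula} for $\B$.

For rational $y>1$, let $Z_p(y)=\prod_i(1+\B_i(p))/(y^2+\B_i(p))\in(0,1]$. Since sites may be repeated, \eqref{eq:formula} gives all mixed moments of these bounded variables, and hence their joint law. Now $1/Z_p(y)$ is the value at $z=y^2$ of the entire function $\prod_i(z+\B_i(p))/(1+\B_i(p))$, whose zeros are the numbers $-\B_i(p)$. Thus $\B(p)\mapsto(Z_p(y))_y$ is an injective Borel map, and so it has a Borel inverse on its image.

Consequently \eqref{eq:formula} determines the finite-dimensional distributions of $\B$, and by continuity its law. Tightness gives convergence of the full sequence. The invariance holds because the right side of \eqref{eq:formula} depends on the times only through $\Theta$.
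\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:right}]
Since $Nh\to1/4$, for fixed $P$ and $U$ we have
\begin{equation}\label{eq:ptwise}
\Big(\frac{\Sdet Q}{\Sdet Q^h}\Big)^N\longrightarrow\exp\Big(-\frac12\Str\M Q^{-1}-\frac14\Str\big[Q^{-1}(T\circ Q)\big]\Big).
\end{equation}
Let $\mathsf s$ be the diagonal supermatrix with entries $t_k-t_*$ in both diagonal blocks. Then $2\,T\circ Q=\mathsf sQ+Q\mathsf s-\Theta\circ Q$ and $\Str\mathsf s=0$. The pointwise limit of the integrand is therefore the integrand of \eqref{eq:formula}.

We turn to domination. Call a quantity \emph{tame} if its Grassmann coefficients are bounded by $C(\|P\|+\|P^{-1}\|)^C$, uniformly in $U$ and $N$. Let $y_*=\min_ky_k$, and let $P^h$ be the upper left block of $Q^h$. By the Schur product theorem $T\circ P\ge0$, so
\[
P^h\ge P+2hy_*.
\]
It follows that the inverses of the principal submatrices of $P^h$ are tame. Hence the factors $\Sdet(Q^h_{\Sigma_j})^{-1}$ are tame. By the resolvent identity, $h^{-1}((P^h)^{-1}-P^{-1})$ is tame as well.

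The Schur complement of $P^h$ in $Q^h$ thus has the form $U+hE$ with $E$ tame. The numerical part of $E$ is $2\diag(x_k)+T\circ U$, which is bounded. Therefore
\[
\frac{\Sdet Q}{\Sdet Q^h}=\frac{\det P}{\det P^h}\,(1+he_0+he_1),
\]
where $e_0$ is a bounded number and $e_1$ is tame with $e_1^{m^2+1}=0$. By the binomial theorem, $(1+he_0+he_1)^N$ is tame. For each fixed $n$ and all large $N\ge n$,
\[
\Big(\frac{\det P}{\det P^h}\Big)^N\le\big(1+2hy_*\|P^{-1}\|\big)^{-N}\le\big(1+c\|P^{-1}\|/n\big)^{-n}.
\]
Finally, the coefficients of $e^{-\frac12\Str\M Q}$ are $O(e^{-y_*\Tr P/2})$. Taking $n$ large gives an integrable majorant.

For complex parameters, use the form \eqref{eq:ptwise} of the limit and the inequality $\Tr[P^{-1}(T\circ P)]\ge0$. Locally uniformly in the parameters, the limiting integrand is a tame multiple of $e^{-c\Tr(P+P^{-1})}$. This gives absolute convergence and holomorphy.
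\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:left}]
Let $p=(\alpha,t)$ and $A=\sqrt{4N}A^N(\alpha,1+t/4N)$. Its entries have variance $v=4N+t$, and we may assume $v\ge N$. For $y>0$ let $G=(y+A^*A)^{-1}$. Gaussian integration by parts gives
\[
N\ge\E\Tr(A^*AG)=v\,\E\big[(N+\alpha-\Tr AGA^*)\Tr G\big]=v\,\E\big[\alpha\Tr G+y(\Tr G)^2\big].
\]
Hence $\E\Tr G\le y^{-1/2}$. The expected number of points in $[0,y]$ is therefore at most $2y^{1/2}$. The expected sum of $u^N_i$ over the remaining points is at most $2y^{-1/2}$. Taking $y=n$, we obtain
\[
\mathbb P\Big(\sum_{i>n}u_i^N>\eta\Big)\le2(1+\eta^{-1})n^{-1/2},
\]
which proves tightness in $\ell^1$.

The LUE has a positive semidefinite correlation kernel. By Hadamard's inequality, $\E\prod_i(1+f(\B_i^N))\le\exp\E\sum_if(\B_i^N)$ for $f\ge0$. Since $e^{\lambda u}-1\le e^\lambda u$ on $[0,1]$ and $\E\|u^N\|_1\le1$, we get $\E e^{\lambda\|u^N\|_1}\le\exp(e^\lambda)$.
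\end{proof}

\section{Determinantal Sets}\label{sec:det}
Section~\ref{sec:rigid} reduces an arbitrary correlation kernel to a model kernel. Section~\ref{sec:lin} computes cumulants for model kernels, and Section~\ref{sec:proofiii} completes the proof of Theorem~\ref{thm:main} (iii).

\subsection{Correlation Kernel}\label{sec:rigid}
We use the following result.

\begin{theorem}[Loewy \cite{Loe}]\label{thm:loewy}
Let $A$ be an irreducible $n\times n$ matrix over a field, with $n\ge4$. Suppose that for every partition of the indices into sets $I,J$ with $|I|,|J|\ge2$, one of the blocks $A[I,J]$, $A[J,I]$ has rank at least two. If $A'$ has the same principal minors as $A$, then $A'$ is diagonally similar to $A$ or to its transpose.
\end{theorem}

\begin{lemma}\label{lem:rigid}
If $|S|\ge2$ and $\{\B(p)\}_{p\in S}$ is determinantal, then it has a model kernel.
\end{lemma}

\begin{proof}
Let $K$ be a correlation kernel. For a finite set $Z\subset S\times(0,\infty)$, let $Z_p$ be its part at $p$. Call $Z$ \emph{generic} if it has two properties:
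\begin{enumerate}[label=(\alph*)]
\item for all $p\ne q$, the kernels $K$ and $K^{pq}$ have the same principal minors on $Z_p\cup Z_q$;
\item for all $q$, in the matrix $\Pi_{qp}(r,r')$ with rows $(q,r)\in Z_q$ and columns $(p,r')\in Z$, every minor of order one or two with disjoint row and column sets is nonzero.
\end{enumerate}
Almost every tuple of points is generic. For (a), this holds because both kernels give the correlation functions of $(\B(p),\B(q))$. The minors in (b) are real analytic, and they do not vanish identically because each $\Pi_{qp}$ has infinite rank.

Sample $n\ge3$ independent exponential points at each site, and call the resulting set $Z^0$. By Fubini's theorem, almost surely
\begin{enumerate}[label=(\alph*),start=3]
\item $Z^0\cup\{z_1,\dots,z_k\}$ is generic for every $k$ and almost every $(z_1,\dots,z_k)$.
\end{enumerate}
The operators $\Lambda_{pq}$ and $\Pi_{pq}$ are linearly independent. So, with probability tending to one as $n\to\infty$,
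\begin{enumerate}[label=(\alph*),start=4]
\item for all $p\ne q$, the restrictions of $\Lambda_{pq}$ and $\Pi_{pq}$ to $Z^0_p\times Z^0_q$ are linearly independent.
\end{enumerate}
Fix $Z^0$ with these properties, and let $Z\supset Z^0$ be generic.

The matrix $K^{pq}$ on $Z_p\cup Z_q$ is irreducible by (b) and (d). In a partition into two sets of size at least two, one set contains two points of $Z_q$. The block with these rows has rank at least two by (b). By Theorem~\ref{thm:loewy}, $K$ is diagonally similar on $Z_p\cup Z_q$ to $K^{pq}$ or to $K^{qp}$.

In particular, there is $u:Z\to\C\setminus\{0\}$ such that $K^u(z,z')=u(z)K(z,z')/u(z')$ has diagonal blocks $\Pi_{pp}$. By (b), $u$ is unique up to a constant at each site. We fix it by requiring $u=1$ at a chosen point of each $Z_p^0$. The similarity found for each pair differs from $u$ only by constants at the two sites. Hence $K^u$ is the restriction to $Z$ of a model kernel $L$.

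By uniqueness, $u|_{Z^0}$ does not depend on $Z$. By (d), a model kernel is determined by its restriction to $Z^0$. Thus $L$ does not depend on $Z$, and (c) shows that $L$ is a correlation kernel.
\end{proof}

\subsection{Linear Statistics}\label{sec:lin}
For $g\in C_c^\infty(\R)$ and $\ep,R>0$, let
\begin{equation}\label{eq:f}
f(r)=\int g(\xi)e^{-\ii\ep\xi(r-R)}d\xi,\qquad X_p[g]=\sum_if\big(\sqrt{\B_i(p)}\big)-\E\sum_if\big(\sqrt{\B_i(p)}\big).
\end{equation}
We always send $R\to\infty$ first and then $\ep\to0$. Assume that the field on $S$ has a model kernel. For $n\ge2$, sites $p_a\in S$ and fixed $g_1,\dots,g_n$, put
\[
\kappa^\ep(p_1,\dots,p_n)=\lim_{R\to\infty}\kappa\big(X_{p_1}[g_1],\dots,X_{p_n}[g_n]\big).
\]

Apply Lemma~\ref{lem:bulk} to each term in the expansion of \eqref{eq:cum}. It shows that the limit exists and is obtained by replacing $L^{ab}$ with the Fourier multiplier $\vartheta^{ab}(k)\ell^{ab}(|k|)$, where $\vartheta^{ab}(k)=e^{-\ii\pi(\alpha_a-\alpha_b)\sgn(k)/2}$. Computing the traces in Fourier variables gives
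\begin{equation}\label{eq:fourier}
\kappa^\ep=(-1)^{n-1}\sum_\sigma\int_{\R^n}\prod_{a=1}^n\frac1\ep\,g_a\Big(\frac{k_a-k_{\sigma^{-1}(a)}}{\ep}\Big)\,\vartheta^{a\sigma(a)}(k_a)\,\ell^{a\sigma(a)}(|k_a|)\,dk_a .
\end{equation}
The phases $\vartheta$ multiply to one whenever all $k_a$ have the same sign. Below, $G(\xi)=\prod_ag_a(\xi_a)$, and $\int d\xi$ runs over $\sum_a\xi_a=0$ with measure $d\xi_1\cdots d\xi_{n-1}$.

For $n=4$ there are three unoriented cycles. We attach a number $v_{ab}$ to each of their edges:
\begin{center}
\begin{tabular}{lllll}
\toprule
$\Gamma_1=(1234)$&$v_{14}=s$&$v_{12}=\xi_1-s$&$v_{23}=\xi_1+\xi_2-s$&$v_{34}=-\xi_4-s$\\
$\Gamma_2=(1243)$&$v_{13}=s$&$v_{12}=\xi_1-s$&$v_{24}=\xi_1+\xi_2-s$&$v_{34}=\xi_3+s$\\
$\Gamma_3=(1324)$&$v_{14}=s$&$v_{13}=\xi_1-s$&$v_{23}=s-\xi_1-\xi_3$&$v_{24}=-\xi_4-s$\\
\bottomrule
\end{tabular}
\end{center}
Let $I_j$ be the set of $s$ for which the four numbers in row $j$ are positive. Write $d_{ab}=d(p_a,p_b)$, and set
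\[
E_j=\sum_{ab\in\Gamma_j}d_{ab}v_{ab},\qquad V_j=\int_{I_j}e^{-\ep E_j}ds,\qquad \gamma_j=\tfrac12(\lambda_j+\lambda_j^{-1}),
\]
where $\lambda_j$ is the product of the constants $c_{p_ap_b}$ around $\Gamma_j$.

\begin{lemma}\label{lem:expansion}
Suppose that $a\to b$ whenever $a<b$. Then
\begin{align}
\kappa^\ep(p_1,p_2)&=\int_\R|\xi|\,e^{-\ep d_{12}|\xi|}g_1(\xi)g_2(-\xi)\,d\xi+O(\ep^2),\label{eq:k2}\\
\kappa^\ep(p_1,\dots,p_4)&=2\int\big(G(\xi)+G(-\xi)\big)\big(\gamma_1V_1-\gamma_2V_2-\gamma_3V_3\big)\,d\xi+O(\ep^2).\label{eq:k4}
\end{align}
\end{lemma}

\begin{proof}
In \eqref{eq:fourier}, an ascent $a<\sigma(a)$ forces $|k_a|>1$ and a descent forces $|k_a|<1$. Every cycle has both, and the $k_a$ differ from one another by $O(\ep)$. So they all lie within $O(\ep)$ of $1$, or all within $O(\ep)$ of $-1$.

Near $1$, write $k_a=1+\ep v$ on an ascent and $k_a=1-\ep v$ on a descent, with one variable $v>0$ for each edge. The argument of $g_a$ becomes
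\begin{equation}\label{eq:flow}
\xi_a=\sum_{b>a}v_{ab}-\sum_{b<a}v_{ba},
\end{equation}
where the sums run over the edges at $a$. By \eqref{eq:w}, an edge contributes $\mp c\,e^{-\ep d_{ab}v_{ab}}(1+O(\ep^2))$. Here $c$ is its constant, and the minus sign belongs to ascents. The neighborhood of $-1$ gives the same expression with $G(-\xi)$.

For $n=2$ there are two edges, whose variables sum to $\xi_1$. This gives \eqref{eq:k2}. For $n=4$ the table lists the solutions of \eqref{eq:flow}, and the change of variables to $(\xi_1,\xi_2,\xi_3,s)$ is unimodular. Both orientations of $\Gamma_1$ have an odd number of ascents, while those of $\Gamma_2$ and $\Gamma_3$ have two. Summing over orientations gives \eqref{eq:k4}.
\end{proof}

Let $\mu=\min(\xi_1,\xi_1+\xi_2,-\xi_4)$. The table gives
\begin{equation}\label{eq:intervals}
I_1=(0,\mu),\qquad |I_2|=\big(\min(\mu,\xi_1+\xi_3)\big)_+,\qquad I_3=I_1\cap(\xi_1+\xi_3,\infty).
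\end{equation}
For the last identity, note that $\xi_2=v_{23}+v_{24}>0$ on $I_3$. In particular $|I_1|=|I_2|+|I_3|$.

\begin{corollary}\label{cor:moments}
If $p_1,\dots,p_4$ take at most two values, then $\kappa^\ep(p_1,\dots,p_4)=O(\ep^2)$. Moreover, for any sites $p,q$,
\[
\limsup_{R\to\infty}\|X_p[g]\|_4=O(1),\qquad \limsup_{R\to\infty}\|X_p[g]-X_q[g]\|_4=O(\ep^{1/2}).
\]
\end{corollary}

\begin{proof}
Use the model kernel \eqref{eq:pair}. Cumulants are symmetric, so we may order the arguments as in Lemma~\ref{lem:expansion}. All $\gamma_j$ equal one. There are $\tau_a\in\{0,d(p,q)\}$ with $d_{ab}=\tau_b-\tau_a$ for $a<b$. By \eqref{eq:flow}, $E_j=-\sum_a\tau_a\xi_a$, which depends on neither $j$ nor $s$. Hence $V_1=V_2+V_3$, and the first assertion follows.

For centered $Y$ we have $\E|Y|^4=\kappa(Y,Y,\bar Y,\bar Y)+2\kappa(Y,\bar Y)^2+|\kappa(Y,Y)|^2$. The conjugate of $X_p[g]$ is a statistic of the same form. By \eqref{eq:k2}, the limiting second cumulants are $O(1)$ for $Y=X_p[g]$ and $O(\ep)$ for $Y=X_p[g]-X_q[g]$. This gives both bounds.
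\end{proof}

\subsection{Proof of Theorem~\ref{thm:main} (iii)}\label{sec:proofiii}
The key step concerns three sites.

\begin{lemma}\label{lem:triple}
Suppose that the field on three distinct sites $A,B,C$ has a model kernel with $A\to B$ and $B\to C$. Then $A\to C$ and $d(A,B)+d(B,C)=d(A,C)$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main} (iii)]
Sufficiency is \cite[Theorem 1.3]{BHW}. Conversely, suppose that the field on $S$ is determinantal, where $|S|\ge3$. By Lemma~\ref{lem:rigid} it has a model kernel. By Lemma~\ref{lem:triple} the arrows define a total order of $S$, and \eqref{eq:additive} holds in this order.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:triple}]
Let $\lambda=c_{AB}c_{BC}c_{CA}$. For centered variables and $n\in\{3,4\}$, H\"older's inequality gives
\begin{equation}\label{eq:holder}
|\kappa(Y_1,\dots,Y_n)|\le4\prod_a\|Y_a\|_4.
\end{equation}

\emph{Step 1: the arrows are transitive.} Suppose that $C\to A$. Take all $g_a$ equal to one function $g\ge0$ with $g(0)>0$. Consider the tuples $(A,B,C)$ and $(A,A,B,C)$. In \eqref{eq:fourier}, change variables to $k_1$ and $\xi$. The symbols are bounded and piecewise continuous, and in each cycle at least two of them are $O(1/(1+|k|))$. By dominated convergence,
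\[
\lim_{\ep\to0}\ep\kappa^\ep=2(-1)^{n-1}\int G\,d\xi\ \sum_\sigma\int_0^\infty\prod_a\ell^{a\sigma(a)}(k)\,dk.
\]
This limit is zero by \eqref{eq:holder} and Corollary~\ref{cor:moments}.

A cycle contributes only if all its steps follow the arrows or all oppose them. For both tuples, this leaves only $(1\,2\cdots n)$ and its inverse. With $w=w_{AB}w_{BC}w_{CA}$, the cases $n=3$ and $n=4$ give
\[
\lambda^{-1}\int_0^1w-\lambda\int_1^\infty w^{-1}=0,\qquad \lambda^{-1}\int_0^1w+\lambda\int_1^\infty w^{-1}=0.
\]
These equations are incompatible, since $w>0$. Hence $A\to C$.

\emph{Step 2: the distances add.} Put
\[
\gamma=\tfrac12(\lambda+\lambda^{-1}),\qquad \delta=d(A,B)+d(B,C)-d(A,C).
\]
Choose nonzero $g_a\ge0$ such that $g_1$ is supported in $(0,1)$, $g_3=g_4$ is supported in $(-2,-1)$, and $g_2=1$ on $[1,4]$. Then $\int G\,d\xi>0$. Consider
\[
\mathcal K^\ep=\lim_{R\to\infty}\kappa\big(X_A[g_1],\ X_A[g_2]-X_B[g_2],\ X_C[g_3]-X_B[g_3],\ X_C[g_3]-X_B[g_3]\big).
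\]
By \eqref{eq:holder} and Corollary~\ref{cor:moments},
\begin{equation}\label{eq:small}
\mathcal K^\ep=O(\ep^{3/2}).
\end{equation}

Now expand $\mathcal K^\ep$ by multilinearity. Terms with at most two distinct sites are $O(\ep^2)$, so
\[
\mathcal K^\ep=-2\kappa^\ep(A,A,B,C)-\kappa^\ep(A,B,C,C)+2\kappa^\ep(A,B,B,C)+O(\ep^2).
\]
We evaluate these terms by \eqref{eq:k4}. All $I_j$ are empty for $\xi_1\le0$, so $G(-\xi)$ does not contribute. On the support of $G$, \eqref{eq:intervals} gives $I_2=\emptyset$ and $I_1=I_3=(0,\xi_1)$. Thus
\[
\kappa^\ep=2\int d\xi\,G(\xi)\int_0^{\xi_1}\big(\gamma_1e^{-\ep E_1}-\gamma_3e^{-\ep E_3}\big)\,ds+O(\ep^2).
\]
From the table,
\[
E_1-E_3=(d_{12}+d_{23}-d_{13})(\xi_1-s)+(d_{23}+d_{34}-d_{24})(-\xi_4-s).
\]
The three terms therefore have the following data.
\begin{center}
\begin{tabular}{cccc}
\toprule
sites&$\gamma_1$&$\gamma_3$&$E_1-E_3$\\
\midrule
$(A,A,B,C)$&$\gamma$&$1$&$\delta\,(-\xi_4-s)$\\
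$(A,B,C,C)$&$\gamma$&$1$&$\delta\,(\xi_1-s)$\\
$(A,B,B,C)$&$\gamma$&$\gamma$&$0$\\
\bottomrule
\end{tabular}
\end{center}
It follows that $\mathcal K^\ep\to-6(\gamma-1)\int\xi_1G\,d\xi$, and \eqref{eq:small} forces $\gamma=1$. Expanding to the next order,
\[
\mathcal K^\ep=2\ep\delta\int d\xi\,G(\xi)\int_0^{\xi_1}\big[2(-\xi_4-s)+(\xi_1-s)\big]\,ds+O(\ep^2).
\]
The integral is positive, so \eqref{eq:small} forces $\delta=0$.
\end{proof}

\begin{remark}
The argument uses only the two-site laws of $\B$. Hence, if $S$ admits no monotone ordering, no determinantal point process on $S\times(0,\infty)$ has the same two-site marginals as the Bessel field.
\end{remark}

\section{Markov Property}\label{sec:markov}
We prove the two directions of Theorem~\ref{thm:main} (iv) in Sections~\ref{sec:if} and~\ref{sec:onlyif}.

\subsection{Monotone Paths}\label{sec:if}
We use two known facts. The field $\B^N$ is Markov along time-like paths \cite[Lemma 3.1]{BHW}. The process $t\mapsto\B(\alpha,t)$, which has the extended Bessel kernel, is Markov \cite{KT}. Weak limits need not preserve the Markov property, so we also have to control conditional expectations. Let $\mathcal X=[0,\infty]^\N$. All functions on $\mathcal X$ are real-valued.

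\begin{lemma}\label{lem:step}
Let $p=(\alpha,t)$, and let $q$ be either $(\alpha+1,t)$ or $(\alpha,t')$ with $t'>t$. For $F\in C(\mathcal X)$ put $U_N=\E[F(\B^N(q))\,|\,\B^N(p)]$. There is a bounded Borel function $U$ on $\mathcal X$ such that, for every $G\in C(\mathcal X)$,
\[
\|U_N-G(\B^N(p))\|_2\longrightarrow\|(U-G)(\B(p))\|_2 .
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main} (iv), sufficiency]
Reversals and subsequences of Markov chains are Markov, and $\B$ is invariant under $t\mapsto-t$. We may therefore assume that the path is time-like and that each step is as in Lemma~\ref{lem:step}.

Fix a step $(p_k,p_{k+1})$, take $F,G,U$ as in the lemma, and let $H\in C(\mathcal X^k)$. Apply the Markov property and the Cauchy--Schwarz inequality for finite $N$, and let $N\to\infty$. With $\tilde H=H(\B(p_1),\dots,\B(p_k))$, this gives
\[
\big|\E\big[\tilde H\,\big(F(\B(p_{k+1}))-G(\B(p_k))\big)\big]\big|\le\|\tilde H\|_2\,\|(U-G)(\B(p_k))\|_2 .
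\]
Letting $G\to U$ in $L^2$, we obtain $\E[F(\B(p_{k+1}))\,|\,\B(p_1),\dots,\B(p_k)]=U(\B(p_k))$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:step}]
\emph{Case 1: $q=(\alpha+1,t)$.} Appending a Gaussian row is a rank one perturbation. Given $\B^N(p)=b^N$, the points of $\B^N(q)$ are thus distributed as the roots $z$ of
\[
\sum_{i\le N}\frac{e_i}{b_i^N-z}=-\frac1{4N+t},
\]
where the $e_i$ are independent standard exponential variables. By Lemma~\ref{lem:left} and Skorokhod's theorem, we can couple $b^N$ with a copy $b$ of $\B(p)$ so that $(1+b_i^N)^{-1}\to(1+b_i)^{-1}$ in $\ell^1$ almost surely.

Condition on these sequences and use the same $e_i$ for all $N$. For $z\notin\{b_i\}$, the left side converges in $L^1$ to $\sum_ie_i/(b_i-z)$. The $b_i$ are distinct, and this function increases strictly from $-\infty$ to $\infty$ on each $(b_i,b_{i+1})$. So the $i$-th root converges in probability to its zero $z_i$ in that interval. Hence $U_N\to U(b)\coloneqq\E[F((z_i)_i)\,|\,b]$ almost surely, and bounded convergence gives the assertion.

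\emph{Case 2: $q=(\alpha,t')$.} Define $U$ by $U(\B(p))=\E[F(\B(q))\,|\,\B(p)]$. After expanding the square, the terms that contain $G$ converge by Theorem~\ref{thm:main} (i). It remains to show that $\E U_N^2\to\E U(\B(p))^2$.

Let $s_0=1+t/4N$. The time inversion $B_{ij}(s)\mapsto(s/s_0)B_{ij}(s_0^2/s)$ preserves the law of the array and fixes its value at $s_0$. Hence $(\B^N(p),\B^N(q))$ has the same law as $(\B^N(p),\rho_N\B^N(\alpha,t_N))$, for some $\rho_N\to1$ and $t_N\to2t-t'$ with $t_N<t$. By the Markov property for finite $N$,
\[
\E U_N^2=\E\big[F(\rho_N\B^N(\alpha,t_N))F(\B^N(q))\big]\longrightarrow\E\big[F(\B(\alpha,2t-t'))F(\B(q))\big].
\]
By \cite{KT} and reflection invariance, the limit equals $\E U(\B(p))^2$.
\end{proof}

\subsection{The Converse}\label{sec:onlyif}
Fix a nonzero, real, even $g\in C_c^\infty(\R)$, so that $f$ in \eqref{eq:f} is real. Write $X_p=X_p[g]$. An increment $X_q-X_p$ has size $\ep^{1/2}$, but its conditional mean is much smaller.

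\begin{lemma}\label{lem:drift}
For $p\ne q$ we have $\limsup_{R\to\infty}\big\|\E[X_q-X_p\,|\,\B(p)]\big\|_2=O(\ep)$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main} (iv), necessity]
Let $(A,B,C)=(p_i,p_j,p_k)$ with $i<j<k$. Given $\B(B)$, the variables $X_A-X_B$ and $X_C-X_B$ are independent. By Lemma~\ref{lem:drift}, their covariance is $O(\ep^2)$ in the limit $R\to\infty$. On the other hand, \eqref{eq:k2} applied to each pair of sites shows that this limit equals
\[
\ep\,\big(d(A,B)+d(B,C)-d(A,C)\big)\int\xi^2g(\xi)^2\,d\xi+O(\ep^2).
\]
Hence \eqref{eq:additive} holds.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:drift}]
We test against multiplicative functionals, which play the role of the usual fermionic coherent states. Let $\Pi=\Pi_{pp}$, an orthogonal projection. For compactly supported Borel $\varphi$ with $-1/2\le\varphi\le0$, put
\[
\Phi_\varphi=\frac{\prod_i\big(1+\varphi(\sqrt{\B_i(p)})\big)}{\det(1+\Pi\varphi\Pi)},\qquad Z_\varphi=(1-\Pi)\varphi\Pi\,(1+\Pi\varphi\Pi)^{-1}.
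\]
The $\Phi_\varphi$ have mean one. They span a dense subspace of $L^2(\sigma(\B(p)))$, because step functions $\varphi$ give the generating functions of the point counts.

The Fredholm formula for multiplicative functionals, applied to $(1+\varphi)(1+\varphi')$, gives
\[
\E\,\Phi_\varphi\Phi_{\varphi'}=\det(1+Z_\varphi^*Z_{\varphi'})=\sum_{n\ge0}\Tr\big[(\wedge^nZ_\varphi)^*\wedge^nZ_{\varphi'}\big].
\]
Each summand is a positive semidefinite kernel in $(\varphi,\varphi')$. Keeping only $n=1$, we get for real $a_j$
\begin{equation}\label{eq:bessel}
\Big\|\sum_ja_jZ_{\varphi_j}\Big\|_{\HS}\le\Big\|\sum_ja_j\Phi_{\varphi_j}\Big\|_2 .
\end{equation}

Next, expand $\E\,\Phi_\varphi X_q$ in the correlation functions of \eqref{eq:pair}. In each determinant, separate the cycle through the point at which $f$ is evaluated. The other cycles sum to the normalizing determinant, and we obtain
\[
\E\,\Phi_\varphi X_q=\sum_{n\ge1}(-1)^n\Tr\big[f\Pi_{qp}\varphi(\Pi\varphi)^{n-1}\Lambda_{pq}\big]=-\Tr\big[Z_\varphi^*\Lambda_{pq}f\Pi_{qp}\big].
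\]
Here we used $\Pi_{qp}=\Pi_{qp}\Pi$ and $\Lambda_{pq}=(1-\Pi)\Lambda_{pq}$. At the site $p$, the same expansion and the identity $(1+\varphi)\Pi(1+\Pi\varphi\Pi)^{-1}=\Pi+Z_\varphi$ give $\E\,\Phi_\varphi X_p=\Tr[Z_\varphi^*(1-\Pi)f\Pi]$. By \eqref{eq:bessel} and density,
\[
\big\|\E[X_q-X_p\,|\,\B(p)]\big\|_2^2\le\big\|\Lambda_{pq}f\Pi_{qp}+(1-\Pi)f\Pi\big\|_{\HS}^2 .
\]

With $w=w_{pq}$, the right side equals $\mathcal T_{qq}(w^2)-2\mathcal T_{pq}(w)+\mathcal T_{pp}(1)$, where
\[
\mathcal T_{pq}(v)=\Tr\big[f\,H_pv^{-1}\one_{k>1}H_q\ f\,H_qv\one_{k<1}H_p\big].
\]
These are traces of the form evaluated in \eqref{eq:k2}, with $v'(1)$ in place of $d_{12}$. As $R\to\infty$, the right side therefore converges to
\[
\int|\xi|\,\big(1-e^{-\ep d(p,q)|\xi|}\big)^2g(\xi)^2\,d\xi+O(\ep^2)=O(\ep^2).\qedhere
\]
\end{proof}

\appendix
\section{Bessel Kernels Far from the Origin}\label{sec:app}
Let $p=(\alpha,t)$, $q=(\beta,s)$ and $\ell\in L^2(0,\infty)$. Put $K_R(r,r')=(H_p\ell H_q)(R+r,R+r')$, extended by zero to $\R^2$. Let $K_\infty$ be the Fourier multiplier on $\R$ with symbol $e^{-\ii\pi(\alpha-\beta)\sgn(k)/2}\ell(|k|)$. Set $\omega(r)=(1+r^2)^{-1}$.

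\begin{lemma}\label{lem:bulk}
As $R\to\infty$, $\|\omega(K_R-K_\infty)\omega\|_{\HS}\to0$. If also $\ell\in L^1$, then $K_R\to K_\infty$ pointwise and boundedly. Consequently, the trace of an alternating product of Schwartz functions and kernels of this form converges to the corresponding trace at $R=\infty$, provided there are at least two kernels, or one with integrable symbol.
\end{lemma}

\begin{proof}
The difference $j_\alpha(z)-\sqrt{2/\pi}\cos(z-\alpha\pi/2-\pi/4)$ is bounded and tends to zero as $z\to\infty$. For $\ell\in L^1$, dominated convergence and the Riemann--Lebesgue lemma give
\[
K_R(r,r')\longrightarrow\frac1\pi\int_0^\infty\ell(k)\cos\Big(k(r-r')-\frac{(\alpha-\beta)\pi}2\Big)dk=K_\infty(r,r'),
\]
and $|K_R|\le C\|\ell\|_1$. This proves the first two assertions for $\ell\in L^1\cap L^2$. By \eqref{eq:HS} and Plancherel's theorem, $\|\omega K_R\omega\|_{\HS}\le C\|\ell\|_2$ for all $R\le\infty$. The first assertion thus extends to $L^2$ by density.

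For the traces, write each Schwartz function as $f=\omega(f\omega^{-2})\omega$, with a bounded middle factor. A product of two or more factors $\omega K_R\omega$ then converges in trace norm. The case of one kernel follows by dominated convergence on the diagonal.
\end{proof}

\end{document}
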